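# Global locking in a driven time-delay system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when every solution of a relay system with delay $\tau$ and square-wave forcing of strength $b>1$ locks to the drive. Earlier analysis gave the local stability boundary of the locked solution. We prove that locking is global for every delay once $b\ge 8\tau/\pi+5$, and we find the exact threshold for $\tau<1$. For long delays the threshold depends on the fractional part of $\tau$. If this exceeds $1/2$, the threshold is exactly the torus bifurcation. Otherwise the two are separated by a window of multistability, whose limiting width we obtain in closed form.

> A strong periodic drive can suppress the oscillations caused by delayed feedback. Linear analysis tells us when the locked state survives small disturbances, but not whether it is reached from every initial state. Here we address the second question for a piecewise-linear model derived from the study of El Niño. We describe all of its solutions by one recurrence, in which border collisions are the only nonlinear terms. Depending on the delay, these terms either damp the slow oscillation or sustain it.

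## I. Introduction

Delayed feedback and periodic forcing compete in climate models and in pulse-modulated control loops. An example is the El Niño model of Ghil, Zaliapin and Thompson [1], in which numerical continuation has revealed resonance tongues, folding tori and hysteresis [2,3]. Ryan, Keane and Amann [4] introduced its piecewise-linear version

$$\dot x(t)=-\operatorname{sgn}x(t-\tau)+b\operatorname{sgn}\sin 2\pi t. \tag{1}$$

They found that the $1{:}1$ solution, which has period 1 and one upward zero per period, loses stability in a torus bifurcation at

$$b_n=\frac{1}{\sin\frac{\pi}{4n-2}}+(-1)^n,\qquad \frac{n-1}2<\tau<\frac n2,\quad n\ge2. \tag{2}$$

They also found that, for some delays, other stable solutions persist above $b_n$. Thus Eq. (2) does not decide when the system must lock. The question resembles Wright's conjecture, proved in Ref. [5], but here the answer varies with the delay.

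Bolduc-St-Aubin and Humphries [6] have since carried out the local analysis for sinusoidal forcing. The theory of delayed relays with periodic disturbances [7] concerns forcing weaker than the feedback. In control theory, strong forcing is treated as a dither, and averaging [8] replaces the relay by a saturation. For an integrator with delay, the linear stability bound then extends to such nonlinearities [9]. This suggests a threshold near $8\tau/\pi$, but averaging only approximates solutions and misses the dependence on the parity of $n$. Sufficient frequency criteria for pulse-modulated systems are developed in Ref. [10]. We know of no earlier determination of the global threshold for Eq. (1).

Section II derives a recurrence for all solutions and states our result. Sections III and IV prove it, with two calculations deferred to the Appendix.

## II. Reduction and results

### A. Iterative map

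Throughout, $b>1$ and $\tau>0$. Every continuous history determines a unique Lipschitz solution by the method of steps.

Let the *band* $J_n$ be the interval from $(n-1)/2$ to $n/2$, closed for odd $n$ and open for even $n$. For $\tau\in J_n$ put

$$\sigma=(-1)^n,\qquad a_1=\tfrac n2-\tau,\qquad a_2=\tfrac12-a_1,\qquad \zeta^*=\frac{\sigma(a_1-1/4)}{b}.$$

Then $a_1,a_2\ge0$ and $|\zeta^*|\le 1/(4b)$.

On $I_k=[k/2,(k+1)/2]$ let $\Lambda(t)=(-1)^k(t-k/2-1/4)$. Equation (1) can be written as

$$x(t)=b\Lambda(t)-Y(t-\tau),\qquad \dot Y=\operatorname{sgn}x. \tag{3}$$

If $|Y(t)|>b/4+\tau$, then $x(t)$ and $Y(t)$ have opposite signs and $|Y|$ decreases. Hence every solution is bounded.

On $I_k$ we have $(-1)^k\dot x\ge b-1$, so $|x|$ has a unique minimum point

$$z_k=k/2+1/4+\zeta_k,\qquad |\zeta_k|\le 1/4.$$

Whether or not these points are zeros, $\operatorname{sgn}x=(-1)^k$ on $(z_k,z_{k+1})$. The number $N_k=-(-1)^kx(z_k)$ records a missed crossing:

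$$N_k>0\ \Rightarrow\ \zeta_k=\tfrac14,\ \zeta_{k+1}=-\tfrac14;\qquad N_k<0\ \Rightarrow\ \zeta_k=-\tfrac14. \tag{4}$$

Define the bounded sequence $e_j$ by

$$Y(t)=(-1)^j\left[t-\tfrac{j+1}2-\zeta^*+e_j\right],\qquad z_j\le t\le z_{j+1}. \tag{5}$$

Continuity of $Y$ gives

$$e_k+e_{k-1}=-2(\zeta_k-\zeta^*). \tag{6}$$

Equation (5) extends to $[z_{j-1},z_{j+2}]$ if we add $2(z_j-t)_+-2(t-z_{j+1})_+$ inside the bracket. For $j=k-n$ this interval contains $z_k-\tau$. Evaluating Eq. (3) at $z_k$ therefore gives, for all large $k$,

$$(b-\sigma)(\zeta_k-\zeta^*)-\sigma e_{k-n}+N_k=2\sigma(\alpha_k-\beta_k), \tag{7}$$

where

$$\begin{aligned}\alpha_k&=(u_k-a_1)_+,& u_k&=\zeta_{k-n}-\zeta_k,\\ \beta_k&=(w_k-a_2)_+,& w_k&=\zeta_k-\zeta_{k-n+1}.\end{aligned} \tag{8}$$

The terms $N_k$, $\alpha_k$ and $\beta_k$ describe the border collisions. In particular,

$$\alpha_k>0\iff z_k-\tau<z_{k-n},\qquad \beta_k>0\iff z_k-\tau>z_{k-n+1}.$$

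Since $z_k$ is nondecreasing, it follows that

$$\alpha_k\beta_k=\alpha_k\beta_{k-1}=0. \tag{9}$$

Conversely, two-sided sequences satisfying Eqs. (6)–(8) with $|\zeta_k|\le1/4$ and $N_k=0$ define a solution through Eqs. (3) and (5). Indeed, the resulting $x$ is strictly monotone on $I_k$ and vanishes at $z_k$. The choice $\zeta_k=\zeta^*$, $e_k=0$ gives the $1{:}1$ solution $x^*$.

We say that a solution *locks* if $x(t)-x^*(t)\to0$. This is equivalent to $\zeta_k\to\zeta^*$, because the latter implies that $N_k=0$ eventually and, by Eq. (7), that $e_k\to0$.

### B. Locking boundary in the $(b,\tau)$ plane

Let $b_g(\tau)$ be the least $b_0\ge1$ such that every solution locks for every $b>b_0$. Define

$$F(\rho)=\frac2\pi\left(\arccos\rho-\rho\sqrt{1-\rho^2}\right)$$

for $0\le\rho\le1$, and $F(\rho)=0$ for $\rho>1$. For odd $n$ and $V>0$ put

$$\Gamma(V)=\Big(1+\frac2\pi\Big)F\Big(\frac{a_1}{\sqrt2\,V}\Big)+\Big(1-\frac2\pi\Big)F\Big(\frac{a_2}{\sqrt2\,V}\Big),\qquad \Gamma^*=\Gamma(\tfrac14). \tag{10}$$

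The number $\Gamma^*$ depends only on $\tau \bmod 1$. Since $\min(a_1,a_2)\le1/4$, it satisfies $0.06<\Gamma^*\le2$.

**Theorem.**

**(a)** *On $J_1$ every solution locks for every $b>1$. On $J_2$ we have $b_g=b_2=3$.*

**(b)** *For every $n\ge2$ and $\tau\in J_n$,*
$$b_g\le\frac1{\sin\frac\pi{4n-2}}+\frac9{\sqrt5}<\frac{8\tau}\pi+5.$$

**(c)** *There is an $n_0$ such that $b_g=b_n$ throughout $J_n$ for every even $n\ge n_0$.*

**(d)** *As $n\to\infty$ through odd values, uniformly for $\tau\in J_n$,*
$$b_g=b_n+\Gamma^*+o(1).$$
*Moreover, given $\varepsilon>0$, for all large odd $n$ and $b_n\le b\le b_n+\Gamma^*-\varepsilon$ there is an open set of initial states that never lock.*

As in Ref. [4], an initial state in (d) consists of the present value of $x$ and the zeros in its history.

The lower bounds in (a) and (c) follow from the local analysis. Set $d_k=(-1)^ke_k$. For $\tau$ inside a band, Eqs. (6) and (7) reduce near $x^*$ to

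$$d_k=d_{k-1}-\frac{2}{b-\sigma}\,d_{k-n}.$$

This is the recurrence of Levin and May [11], which is asymptotically stable exactly when $b>b_n$. At $b=b_n$, $n\ge2$, it is solved by small multiples of $\cos[k\pi/(2n-1)]$. These solutions do not lock, so $b_g\ge b_n$.

## III. Dynamics for short delays

Fix a solution. Let $\Omega$ be the set of two-sided sequences $(\zeta_k,e_k,N_k)$ obtained as pointwise limits of its shifts towards $k=+\infty$. This set is compact and shift invariant, and its members satisfy Eqs. (4) and (6)–(9). It suffices to show that $\zeta_k=\zeta^*$ on $\Omega$.

We use two consequences of the recurrence. First, Eq. (6) gives

$$e_k-e_{k-2}=-2(\zeta_k-\zeta_{k-1}). \tag{11}$$

Second, a constant sequence $\zeta_k=\zeta$ must be the locked one. Adding two consecutive instances of Eq. (7) gives $2b(\zeta-\zeta^*)+N_k+N_{k-1}=0$, and each $N_k$ is zero or has the sign of $\zeta-\zeta^*$.

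### A. Global attraction in the first band

For $n=1$ we have $\beta_k=0$ and $u_k=\zeta_{k-1}-\zeta_k$. Subtracting Eq. (7) at $k-2$ from Eq. (7) at $k$ yields

$$(b+1)u_k-2\alpha_k+(b-1)u_{k-1}+2\alpha_{k-2}=N_k-N_{k-2}. \tag{12}$$

We claim that

$$u_k>0\ \Rightarrow\ u_{k-1}\le-u_k. \tag{13}$$

If $u_k>0$, then $N_k\le0$. For $N_{k-2}\ge0$ the claim follows from Eq. (12) and $\alpha_k\le u_k$. For $N_{k-2}<0$ it follows from $\zeta_{k-2}=-1/4\le\zeta_k$.

Suppose that $R=\max_\Omega|u_0|>0$. By (13), some member of $\Omega$ has $u_k=-R$, and then $N_k\ge0$. If $N_{k-2}\le0$, Eq. (12) gives

$$(b+1)R\le(b-1)u_{k-1}+2\alpha_{k-2}.$$

This forces $u_{k-1}=u_{k-2}=R$, contrary to (13). Hence $N_{k-2}>0$ and $\zeta_{k-2}=1/4\ge\zeta_k$. Thus $u_{k-1}\ge R$, and (13) gives $u_{k-2}=-R$.

Repeating the argument gives $u_{k-2j}=-R$ for all $j\ge0$. By Eq. (11), $e$ is then unbounded. Therefore $R=0$, and the solution locks.

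### B. Global attraction in the second band

Let $n=2$ and $p=(b-1)/2>1$. Now $w_k=\zeta_k-\zeta_{k-1}$, and

$$u_k=-w_k-w_{k-1}=u_{k-1}+w_{k-2}-w_k. \tag{14}$$

The same subtraction as before gives

$$pu_k+\alpha_k-\beta_k=g_{k-2}+\tfrac12(N_k-N_{k-2}), \tag{15}$$

where

$$g_j=w_j+\alpha_j-\beta_j=\min\{a_2,\max(w_j,-w_{j-1}-a_1)\}.$$

If $u_k>a_1$, then $\beta_k=0$ and $N_k\le0\le N_{k-2}$, so

$$g_{k-2}\ge(p+1)u_k-a_1. \tag{16}$$

We first show that $\alpha$ vanishes on $\Omega$. Suppose that $U=\max_\Omega u_0>a_1$, and put $T=(p+1)U$. Call an index $k$ a *rise* if $w_k\ge T-a_1$, and a *drop* if $w_k\le-T$. Applying (16) at the maximum shows that $T\le1/2$ and that some member of $\Omega$ has a rise or a drop.

*If $k$ is a drop, then $k-1$ is a rise.* We have $w_{k-1}\ge T-u_k$, so it is enough to exclude $u_k>a_1$. In that case (16) gives $g_{k-2}>0$, so $w_{k-2}>0$ or $w_{k-3}<0$. Either alternative implies $w_{k-2}>-U$.

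Since $w_{k-1}\ge pU>U$, we obtain $u_{k-1}<0$, and hence $N_{k-1}\ge0\ge N_{k-3}$. Equation (15) gives $g_{k-3}\le pu_{k-1}<0$, and so $w_{k-3}\le g_{k-3}\le u_{k-1}$. By Eq. (14), $w_{k-1}\le u_{k-2}\le U$, a contradiction.

*If $k$ is a rise, then so is $k-2$.* By the previous step we may assume that $w_{k-1}>-T\ge-1/2$. Then $\alpha_k=0$, and (4) gives $N_{k-2}\le0$. Also $w_k>pU>0$, so $N_k\ge0$. Equations (14) and (15) yield

$$(p-1)w_{k-2}+\beta_{k-2}\ge(p-1)w_k+\beta_k+(w_k-pU).$$

The function $(p-1)w+(w-a_2)_+$ is increasing, so $w_{k-2}>w_k$.

Rises therefore continue backwards indefinitely, and Eq. (11) contradicts the boundedness of $e$. Thus $\alpha=0$ on $\Omega$.

Now put $L_k=p(\zeta_k-\zeta^*)^2+(e_k^2+e_{k-1}^2)/4$. Multiplying Eq. (7) by $w_k$ and using Eq. (11), we find on $\Omega$ that

$$L_k-L_{k-1}=-(p-1)w_k^2-w_kN_k-2w_k\beta_k\le-(p-1)w_k^2.$$

Hence $w_k\to0$ as $k\to-\infty$. Every backward limit sequence has constant $\zeta$ and is the locked one, so $L_k\to0$ as $k\to-\infty$. Since $L_k$ is nonnegative and nonincreasing, it vanishes identically. This completes the proof of (a).

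## IV. Border collisions and global locking

### A. An energy inequality

Let $n\ge2$ and $b\ge3$. We write

$$P=2n-1,\quad \theta=\frac\pi P,\quad s=\sin\frac\theta2,\quad c=\cos\frac\theta2,\quad \mu=Ps,\quad \ell=b-b_n.$$

Then $3/2\le\mu<\pi/2$ and $b_n=1/s+\sigma$. In addition to $d_k=(-1)^ke_k$, introduce

$$v_k=(-1)^k(\zeta^*-\zeta_k),\quad r_k=-(-1)^kN_k,\quad A_k=(-1)^k\alpha_k,\quad B_k=-(-1)^k\beta_k.$$

The recurrence becomes

$$d_k-d_{k-1}=2v_k,\qquad \frac{v_k}s+d_{k-n}+\ell v_k+r_k+2\sigma(A_k+B_k)=0. \tag{17}$$

A *filter* is a finite real combination of shifts, $(Ev)_k=\sum_jE_jv_{k+j}$. Its symbol is $E(\xi)=\sum_jE_je^{ij\xi}$. We need three filters:

$$\begin{aligned}(W_1v)_k&=v_k-\sigma v_{k-n}=(-1)^ku_k,\\ (W_2v)_k&=v_k+\sigma v_{k-n+1}=-(-1)^kw_k,\\ m_k=(Mv)_k&=\mu v_k-\tfrac12(v_{k+n}+v_{k+n-1}).\end{aligned} \tag{18}$$

Up to errors of order $1/n$, their symbols at $\theta$ are

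$$W_1(\theta)\simeq1+i\sigma,\qquad W_2(\theta)\simeq1-i\sigma,\qquad M(\theta)\simeq\pi/2-i. \tag{19}$$

Testing a monotone nonlinearity against such filters is the multiplier method of O'Shea, Zames and Falb [12]. The particular filter $M$ is chosen so that nothing is lost at the torus bifurcation.

By (4), $v_kr_k\ge(1-1/b)|r_k|/4\ge|r_k|/6$. Also $|v_j+v_{j-1}|=|\zeta_j-\zeta_{j-1}|\le1/2$. Therefore $m_kr_k\ge0$. Multiplying Eq. (17) by $m_k$ gives

$$Q_k+\ell m_kv_k+2\sigma m_k(A_k+B_k)\le0,\qquad Q_k:=m_k\Big(\frac{v_k}s+d_{k-n}\Big). \tag{20}$$

For sequences, write $f\preceq g$ if the forward partial sums of $f_k-g_k$ are bounded above. A solution locks if $v^2\preceq0$.

A shift-invariant quadratic expression in finitely many shifts of $d$ is $\succeq0$ whenever its symbol is nonnegative. To see this, set $d$ to zero outside the summation interval and apply Parseval's identity. The boundary errors stay bounded because $d$ is bounded. As $|M(\xi)-\mu|\le1$, this gives

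$$mv\succeq\tfrac12v^2,\qquad m^2+(\mu^2-1)v^2\preceq2\mu\,mv. \tag{21}$$

The next estimate is proved in Appendix A.

**Lemma 1.** *We have $Q\succeq0$. If a filter $E$ has shifts $|j|\le3P$ and satisfies $\sum|E_j|\le K$ and $E(\theta)=0$, then*
$$(Ev)^2\preceq180K^2s\,Q.$$

Below, $C$ denotes constants independent of $n$, $\tau$, $b$ and the solution.

### B. A bound for every delay

Put $G_k=v_k-2A_k-2B_k$. Inequality (20) and Lemma 1 give

$$(b-1/s)\,mv\preceq|mG|.$$

By Eqs. (8), (9) and (18), $|G_k|\le|v_k|+2|\tilde v_k|$. Here $\tilde v_k$ is $v_{k-n}$ if $\alpha_k>0$, is $v_{k-n+1}$ if $\beta_k>0$, and is zero otherwise. By Eq. (9), no index of $v$ is used twice. Hence $G^2\le3v^2+6\tilde v^2\preceq9v^2$.

With $\lambda=\sqrt{\mu^2-1}$, inequality (21) now yields

$$|mG|\le\frac3{2\lambda}m^2+\frac\lambda6G^2\preceq\frac3{2\lambda}(m^2+\lambda^2v^2)\preceq\frac{3\mu}\lambda\,mv.$$

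Since $3\mu/\lambda\le9/\sqrt5$, every solution locks for $b>1/s+9/\sqrt5$. The second inequality in (b) follows from $1/s<2P/\pi+0.1$ and $P\le4\tau+1$.

### C. Exact threshold in even bands

Let $\sigma=1$ and $\ell>0$. By (19), the ratios $Z=M(\theta)/W_i(\theta)$ for $i=1,2$ tend to

$$\tfrac12\left[\left(\tfrac\pi2-1\right)-i\left(\tfrac\pi2+1\right)\right]\quad\text{and}\quad\tfrac12\left[\left(\tfrac\pi2+1\right)+i\left(\tfrac\pi2-1\right)\right].$$

Let $j$ be an even integer nearest to $P/12$ in the first case and to $-P/12$ in the second. We can write $Z=c_1+c_2(1-e^{ij\theta})$ exactly, with

$$c_2=\frac{|\operatorname{Im}Z|}{\sin|j\theta|},\qquad c_1=\operatorname{Re}Z-|\operatorname{Im}Z|\tan\frac{|j\theta|}2.$$

Since $|j\theta|\to\pi/12$, these coefficients converge, and both limits of $c_1$ exceed $0.11$. For large $n$ they are thus bounded, with $c_1\ge1/10$ and $c_2\ge0$.

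In the first case we obtain

$$m_k=c_1(W_1v)_k+c_2\big[(W_1v)_k-(W_1v)_{k+j}\big]+(Ev)_k,$$

where $E$ satisfies the hypotheses of Lemma 1 with $K\le C$. We have $A_k(W_1v)_k=\alpha_ku_k\ge A_k^2$. Since $j$ is even and $(u-a_1)_+^2$ is convex,

$$A_k\big[(W_1v)_k-(W_1v)_{k+j}\big]=\alpha_k(u_k-u_{k+j})\ge\tfrac12(\alpha_k^2-\alpha_{k+j}^2).$$

The last expression telescopes. Therefore

$$mA\succeq c_1A^2+A\,Ev\ge-\frac{(Ev)^2}{4c_1}\succeq-CsQ.$$

The same argument with $W_2$ gives $mB\succeq-CsQ$. Inequality (20) becomes

$$\ell\,mv+(1-Cs)Q\preceq0.$$

For large $n$ we have $Cs\le1$, and (21) gives $v^2\preceq0$. The required size of $n$ does not depend on $\ell$ or $\tau$. This proves (c).

### D. Locking in odd bands

For $\sigma=-1$ the collision terms change sign and feed the slow oscillation. We measure this effect by a describing-function calculation [13] with an error bound.

For any real sequence $v$, define $m$, $A$ and $B$ through Eqs. (8) and (18). Put

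$$H_k=\ell m_kv_k-2m_k(A_k+B_k),\qquad \bar H_k=\frac1{2P}\sum_{j=0}^{2P-1}H_{k+j}.$$

The average $\bar H_k$ depends only on the *window* of indices $k-P,\dots,k+3P-1$.

**Lemma 2.** *Let $0\le\ell\le3$. Suppose that on this window $v_j$ has root-mean-square distance $\Delta$ from $V\cos(j\theta+\chi)$. Then*
$$\left|\bar H_k-\tfrac\pi4V^2\big[\ell-\Gamma(V)\big]\right|\le C\left(V^2/n+V\Delta+\Delta^2\right),$$
*where $V^2\Gamma(V)$ is read as zero if $V=0$.*

*Proof.* The maps taking $v$ to $m$, $A$ and $B$ vanish at zero and are uniformly Lipschitz in the Euclidean norm. Replacing $v$ by the sinusoid therefore costs at most $C(V\Delta+\Delta^2)$. Using the limits (19) costs $CV^2/n$.

The even and the odd indices each give a Riemann sum with $P$ equally spaced phases. The two integrals agree after a phase shift by $\pi$, and the quadrature error is at most $CV^2/n$. Direct integration shows that the first harmonic of $(R\cos t-a)_+$ is $\frac12F(a/R)R\cos t$. The limiting means of $mv$, $mA$ and $mB$ are consequently

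$$\frac{\pi V^2}4,\qquad \frac{V^2}4\Big(\frac\pi2+1\Big)F\Big(\frac{a_1}{\sqrt2V}\Big),\qquad \frac{V^2}4\Big(\frac\pi2-1\Big)F\Big(\frac{a_2}{\sqrt2V}\Big).\qquad\square$$

Fix $0<\varepsilon<1$ and suppose that $b\ge b_n+\Gamma^*+\varepsilon$. Define $H$ with $\ell$ replaced by $\Gamma^*+\varepsilon$. Since $mv\succeq0$, inequality (20) gives $H+Q\preceq0$.

For each $k$ we compare $v_{k+j}$ with the sinusoid

$$v_k\cos j\theta+\frac{v_{k+n}+v_{k+n-1}}{2c}\sin j\theta.$$

Denote its amplitude by $V_k\ge|v_k|$ and the distance on the window by $\Delta_k$. For each $j$, the difference is given by a filter satisfying Lemma 1 with $K=4$. Averaging over $j$ gives $\Delta^2\preceq CsQ$.

Choose $V_+>1/4$, depending only on $\varepsilon$, so that $\Gamma(V)\le\Gamma^*+\varepsilon/2$ for $V\le V_+$. This is possible because $F$ is nonincreasing and Lipschitz. If $V_k\le V_+$ and $n$ is large, Lemma 2 and Young's inequality give

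$$\bar H_k\ge\tfrac\varepsilon4V_k^2-C_\varepsilon\Delta_k^2. \tag{22}$$

If $V_k>V_+$, we use $|v_j|\le1/4+O(1/n)$. On a fixed fraction of the window, the sinusoid then exceeds this bound by a fixed fraction of $V_k$. Thus $V_k\le C_\varepsilon\Delta_k$, and (22) again follows from Lemma 2 after enlarging $C_\varepsilon$.

The partial sums of $H$ and $\bar H$ differ by a bounded amount. Summing (22) therefore gives

$$\tfrac\varepsilon4v^2+(1-C_\varepsilon s)Q\preceq0.$$

For large $n$ every solution locks, which is the upper bound in (d).

### E. Multistability in odd bands

Now let $0\le\ell\le\Gamma^*-\varepsilon$. Choose $0<V_1<V_2<1/4$, depending only on $\varepsilon$, with $\Gamma(V_1)\ge\Gamma^*-\varepsilon/2$. All errors below are uniform in $k$, $\tau$ and $\ell$ as $n\to\infty$.

*Initial state.* Prescribe $d_k=(V_2/s)\cos k\theta$ for $k<0$. Then $v_k=-V_2\sin[(k-\frac12)\theta]$, so $|\zeta_k|<1/4$ for large $n$. Equation (5) defines $Y$ for $t\le0$, with $|Y|\le V_2/s+1<b/4$.

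Take a continuous history with sign $\dot Y$ and with $x(0)=-b/4-Y(-\tau)$. These conditions are compatible, since both require $x(0)<0$. The resulting solution satisfies Eq. (17) for all $k\ge0$, and $|Y|\le b/4+\tau$ for all time.

*Shape of the solution.* The sequence $y_k=sd_k$ is uniformly bounded. Let $\operatorname{sat}$ denote clipping to $[-1/4,1/4]$. By (4), $v_k=\operatorname{sat}(v_k+sr_k)+O(1/n)$. Equation (17) therefore gives

$$y_k-y_{k-1}=2sv_k,\qquad v_k=-\operatorname{sat}(y_{k-n})+O(1/n).$$

By construction, these relations also hold for $k<0$.

Interpolate $y_k$ at the times $k\theta$. Since $2s/\theta\to1$ and $n\theta\to\pi/2$, the Arzelà–Ascoli theorem shows that any sequence of translates, with $n\to\infty$, has a subsequence converging locally uniformly to a bounded solution on $\mathbb R$ of

$$\dot y(t)=-\operatorname{sat}y(t-\pi/2). \tag{23}$$

Appendix B shows that every such solution is $V\sin(t+\chi)$ with $0\le V\le1/4$. Consequently, on every window,

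$$y_j=V\sin(j\theta+\chi)+o(1),\qquad v_j=V\cos(j\theta+\chi)+o(1), \tag{24}$$

where $V$ and $\chi$ depend on the window.

*Drift of the amplitude.* Define

$$S_k=y_k-2s\sum_{j=1}^{n-1}e^{i(j-n)\theta}y_{k-j}.$$

The identity $1-e^{-i\theta}+2se^{-in\theta}=0$ gives exactly

$$S_k=e^{i\theta}S_{k-1}+f_k,\qquad f_k=2s^2\Big(\frac{v_k}s+d_{k-n}\Big).$$

Substituting (24) and evaluating the Riemann sum, we find

$$S_k=\tfrac V2\left(\tfrac\pi2-i\right)e^{i(k\theta+\chi)}+o(1).$$

Thus $2\operatorname{Re}S_k=m_k+o(1)$, and $\rho_k:=2|S_k|/|\pi/2-i|$ equals $V+o(1)$. In particular, $\rho_{k+2P}-\rho_k=o(1)$.

Suppose that $k\ge0$ and $\rho_{k-1}\in[V_1,V_2]$. By (24), $|\zeta_j|<1/4$ and hence $r_j=0$ for $k\le j<k+2P$. For these indices Eq. (17) gives

$$|S_j|^2-|S_{j-1}|^2=2f_j\operatorname{Re}S_j-f_j^2=-2s^2\big[H_j+o(1)\big].$$

Summing and applying Lemma 2, we obtain for large $n$

$$|S_{k+2P-1}|^2-|S_{k-1}|^2=\pi Ps^2\left\{V^2\big[\Gamma(V)-\ell\big]+o(1)\right\}>0.$$

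The sequence $\rho_{-1},\rho_{2P-1},\rho_{4P-1},\dots$ starts at $V_2+o(1)$, moves in steps of size $o(1)$, and increases whenever it lies in $[V_1,V_2]$. It never falls below $V_1$, so the solution does not lock.

The argument is unchanged if each initial $d_k$ is altered by at most $1/n$. This covers all sufficiently small changes of $x(0)$ and of the zeros in the history, and completes the proof of (d).

## V. Conclusion

We have extended the local analysis of Ref. [4] to arbitrary initial histories. For $1/2<\tau<1$, and in all but finitely many even bands, the $1{:}1$ solution attracts every solution as soon as it is asymptotically stable. In all sufficiently high odd bands this implication fails, over a range of forcing strengths whose limiting width is $\Gamma^*$. The difference comes from the sign $\sigma$ of the collision terms in Eq. (17).

On the lines $2\tau\in\mathbb N$, part (d) reduces to $b_g=8\tau/\pi+o(1)$. At $\tau=3/2$ the leading term is $3.82$, close to the value $3.86$ at which Ryan et al. observed a change of criticality. The error need not be this small at short delays. At $\tau=5/4$ we have $b_3+\Gamma^*\approx2.60$, whereas their $5{:}1$ tongue reaches $b=3$.

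We have not computed $n_0$ or the rate of convergence in (d). For even bands with $4\le n<n_0$, our results give only $b_n\le b_g<b_n+3.03$. We conjecture that $b_g=b_n$ there as well.

## Appendix

### A. Proof of Lemma 1

By symmetry it suffices to take $\xi=2\varphi$ with $0<\varphi\le\pi/2$. Put

$$\omega=P\varphi,\qquad D=\frac{\sin\omega}{\sin\varphi},\qquad X=1-sD,\qquad \gamma=\cos\varphi\cos\omega.$$

Relative to $v$, the expression $v_k/s+d_{k-n}$ has symbol $1/s-D-i\cos\omega/\sin\varphi$, while $M=\mu-e^{i\omega}\cos\varphi$. The symbol $\Phi$ of $Q$ is the real part of the first times the conjugate of the second. Thus

$$s\Phi=\mu X+\gamma(1-2X).$$

Passing from $v$ to $d$ multiplies all quadratic symbols by $\sin^2\varphi$ and preserves inequalities between them. We show that

$$s\Phi\ge\tfrac15\min\{1,(\omega-\pi/2)^2\}. \tag{25}$$

First let $\omega\le\pi$, and regard $X$ as a function of $\eta=\cos\omega$. For $0\le t\le1$, the derivative of $\cos t\omega$ with respect to $\eta$ is $t\sin t\omega/\sin\omega$. This is nondecreasing in $\omega$, because $\omega\cot\omega$ decreases. Hence $D=\sum_{|j|<n}\cos(2j\omega/P)$ is concave in $\eta$, and $X$ is convex. Moreover,

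$$X(0)=0,\qquad X'(0)=-c/\mu,\qquad X(1)=1-\mu.$$

The tangent at zero gives $\mu X\ge-c\eta\ge-\gamma$, where we used $\eta(\cos\varphi-c)\ge0$. The tangent for $\eta\le0$ and the chord for $\eta\ge0$ give $|X|\ge|\eta|/2$. If $X\le1/2$, it follows that

$$s\Phi\ge2\mu X^2\ge\tfrac34\eta^2\ge\frac3{\pi^2}\Big(\omega-\frac\pi2\Big)^2.$$

In all remaining cases $2/5\le X\le8/5$. Indeed, $D\ge0$ for $\omega\le\pi$, while $|sD|\le s/\sin\theta\le1/\sqrt3$ for $\omega>\pi$. On this range $s\Phi\ge\frac32X-|1-2X|\ge\frac15$. This proves (25).

Finally, a filter as in the lemma satisfies $|E(\xi)|\le K$ and $|E(\xi)|\le3PK|\xi-\theta|=6K|\omega-\pi/2|$. Hence $|E|^2\le180K^2s\Phi$, as required.

### B. Bounded solutions of the limit equation

We use a phase-plane comparison in the spirit of Kaplan and Yorke [14]. Let $y$ solve Eq. (23) on $\mathbb R$, with $0<R=\sup|y|<\infty$. Its derivative is bounded and Lipschitz. The closure of its translates in $C^1_{\rm loc}$ is therefore a compact set of solutions.

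Fix $0<\nu<1$ and choose a member of this set for which $\mathcal E=y^2+\nu\dot y^2$ attains its overall maximum at $t=0$. Suppose that $\dot y(0)\ne0$. Equation (23) gives

$$|\dot y(t)-\dot y(0)|\le\big(|\dot y(-\pi/2)|+o(1)\big)|t|\qquad(t\to0).$$

Maximality for both signs of $t$ then forces $|y(0)|\le\nu|\dot y(-\pi/2)|$. Also $|\dot y(0)|\le|y(-\pi/2)|$. Together these give $\mathcal E(0)\le\nu\mathcal E(-\pi/2)$, a contradiction. Hence $\dot y(0)=0$ and $\mathcal E\le R^2$. Letting $\nu\to1$, we obtain $\dot y^2\le R^2-y^2$ on the whole set.

Now choose a member with $|y(0)|=R$. Then $\dot y(0)=0$, so $y(-\pi/2)=0$. The function $\arcsin(y/R)$ is 1-Lipschitz and changes by $\pi/2$ on $[-\pi/2,0]$. Therefore $y=\pm R\cos t$ on that interval, and $R=|\dot y(-\pi/2)|\le1/4$.

The original solution thus satisfies $\dot y(t)=-y(t-\pi/2)$. Its distributional Fourier transform is supported on the real zeros of $i\xi+e^{-i\pi\xi/2}$, which are $\xi=\pm1$. Being bounded, it equals $R\sin(t+\chi)$.
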